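\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Upward grid-drawings of sparse digraphs in optimal volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $n$-vertex acyclic digraph of bounded degeneracy has a crossing-free straight-line drawing in a three-dimensional grid of volume $O(n^{3/2})$ in which all arcs point upward. This improves the previous bound of $O(n^2)$, is best possible already for outerplanar digraphs, and settles a question left open by Dujmovi\'c and Wood. The drawing is selected greedily from a random embedding of a blow-up, whose heights are random on several scales.
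\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a \emph{dag}, that is, a directed graph with no directed cycle. An \emph{upward drawing} of $G$ places the vertices at distinct points of $\Z^3$ and draws each arc as a segment, in such a way that

\begin{enumerate}[(i)]
\item a segment contains no vertex other than its two ends;
\item the interiors of the segments are pairwise disjoint;
\item the head of each arc has a larger third coordinate than its tail.
\end{enumerate}

\noindent Without condition (iii) this is the usual notion of a \emph{grid-drawing}. The \emph{volume} of a drawing is the number of lattice points in the smallest axis-parallel box containing it. Upward drawings are the standard way to display a partial order or a hierarchy; see~\cite{DWh} for a survey of the three-dimensional theory.\\

Write $[m]=\{0,1,\ldots,m-1\}$. A graph is \emph{$D$-degenerate} if each of its nonempty subgraphs has minimum degree at most $D$, and we apply this and similar terms to dags by ignoring directions. Sparse undirected graphs have very small grid-drawings. Linear volume suffices for planar graphs~\cite{DJMMUW} (see~\cite{BDHK} for recent work on related classes), and Balogh and White~\cite{BW} obtained volume $O(n\log n)$ for all graphs of bounded degeneracy.

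Upward drawings behave differently. Di Giacomo, Liotta, Meijer, and Wismath~\cite{DLMW} proved that oriented trees have upward drawings of linear volume, but that some outerplanar dags need volume $\Omega(n^{3/2})$. Dujmovi\'c and Wood~\cite{DW06} gave the upper bounds $O(n^3)$ for all dags and $O(n^2)$ for dags of bounded chromatic number, matching the undirected bounds of~\cite{CELR} and~\cite{PTT}. Their work left open whether every outerplanar dag has an upward drawing of volume $O(n^{3/2})$; see also~\cite{DWh}. To our knowledge, no bound of the form $o(n^2)$ was known for outerplanar dags or for dags of bounded degree. We answer the question affirmatively for all dags of bounded degeneracy.

\begin{theorem}\label{mainThm}
For every positive integer $D$ there is a constant $C$ such that every $D$-degenerate dag on $n$ vertices has an upward drawing in $[M]\times[M]\times[33n]$ with $M\le Cn^{1/4}$. In particular, it has an upward drawing of volume $O(n^{3/2})$.
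\end{theorem}

The vertices may be required to appear from bottom to top in any given topological order. Theorem~\ref{mainThm} shows that the worst-case volume is $\Theta(n^{3/2})$ for outerplanar dags, for planar dags, for dags of maximum degree $\Delta$ for any fixed $\Delta\ge3$, and for the dags of any proper minor-closed class that contains the outerplanar graphs.

We recall the example from~\cite{DLMW} that gives the lower bound in all of these cases. Call $(x,y)$ the \emph{column} and $z$ the \emph{height} of a point $(x,y,z)$. Take a directed path $u_1u_2\cdots u_{2s}$ together with the $s$ nested arcs $u_iu_{2s+1-i}$, $1\le i\le s$. Suppose it is drawn upward in a box with $A$ columns. The box has at least $2s$ levels. Two nested arcs would meet if their tails shared a column and their heads shared a column, so $A^2\ge s$ and the volume is at least $2s^{3/2}$.

The example also shows a difficulty that any proof of Theorem~\ref{mainThm} has to overcome. If the heights of $u_1,\ldots,u_{2s}$ are evenly spaced, then the midpoints of the nested arcs lie in one horizontal plane. They are distinct half-integer points, so $A\ge s/4$ and the volume is quadratic. The heights must therefore be irregular, even though their order is forced and their average spacing is bounded.\\

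The main tool in earlier work is the upward track layout, which we define in Section~\ref{drawSec}. A dag with such a layout on $t$ tracks has an upward drawing of volume $O(t^3n)$, and an upward drawing in a box with $A$ columns yields a layout on at most $2A$ tracks~\cite{DLMW,DW06}. For dags of bounded degeneracy, Theorem~\ref{trackThm} gives volume $O(tn\log n+n^{1+\varepsilon})$ for every fixed $\varepsilon>0$. Consequently, if such a dag has a directed path on $\Omega(n)$ vertices and $t$ is its least possible number of tracks, then its minimum upward volume is $tn^{1+o(1)}$.\\

Our starting point is the idea of Balogh and White~\cite{BW}. They give each vertex logarithmically many random candidate positions, choose among the candidates greedily along a degeneracy ordering, and use a count of coplanar lattice points to show that not all candidates are obstructed. Their candidates are uniform in a cube, which is incompatible with a prescribed order of heights. We keep the columns of the candidates independent, and take the heights from a single random increasing function with noise on several scales. A divisibility argument then makes most kinds of crossing polynomially unlikely, and for this reason the blow-up costs no logarithmic factor in Theorem~\ref{mainThm}. Section~\ref{countSec} contains two lattice point counts. In Section~\ref{drawSec} we construct the heights and the drawings, and Section~\ref{openSec} lists some remaining questions.

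Logarithms are natural. Implicit constants may depend on $D$ and $\varepsilon$, and an \emph{edge} is an arc with its direction ignored.

\section{Counting collinear and coplanar tuples}\label{countSec}

We will take the columns of adjacent vertices from different squares in the plane. The first lemma arranges these squares so that the projection of a typical edge is not in line with any third column. Separating the color classes along a curve is a device familiar from~\cite{PTT}.

\begin{lemma}\label{boxLemma}
For every positive integer $D$ there are integers $L$ and $m_0$ with the following property. For each $m\ge m_0$ there are pairwise disjoint translates $B_0,\ldots,B_{2D+1}\subseteq[Lm]^2$ of $[m]^2$ such that, whenever $i\ne j$ and $p\in B_i$, there are at most $m^2/(8D)$ points $q\in B_j$ for which the line $pq$ contains a third point of $B=B_0\cup\cdots\cup B_{2D+1}$.
\end{lemma}

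\begin{proof}
No three points of a parabola are collinear. We can therefore fix an integer $\lambda\ge64D+1$ such that no line meets three of the squares $(i,i^2)+[0,1/\lambda]^2$, $0\le i\le2D+1$. Put
\[
B_i=\lambda m\,(i,i^2)+[m]^2,\qquad L=\lambda(2D+1)^2+1,\qquad m_0=16DL.
\]
Let $p\in B_i$ and $q\in B_j$ with $i\neq j$. Write $q-p=gw$, where $w\in\Z^2$ has coprime entries and $1\le g\le Lm$. A third point of $B$ on the line $pq$ must belong to $B_i$ or $B_j$. In that case the line has two lattice points in one translate of $[m]^2$, and so $\|w\|_\infty<m$. As $\|q-p\|_\infty>(\lambda-1)m$, we get $g\ge\lambda$.

For a given $g$, at most $\lceil m/g\rceil^2$ points of $B_j$ are congruent to $p$ modulo $g$. This quantity is at most $4m^2/g^2$ if $g\le m$, and equals $1$ otherwise. The number of points $q$ in question is thus at most
\[
\sum_{g\ge\lambda}\frac{4m^2}{g^2}+Lm\le\frac{4m^2}{\lambda-1}+Lm\le\frac{m^2}{8D}.\qedhere
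\]
\end{proof}

Two distinct points of $B$ form an \emph{ordinary pair} if the line through them contains no other point of $B$.\\

The ends of two crossing edges are coplanar. If we choose the column of one end and solve the coplanarity equation for the height of another, then the solution is rarely an integer. The next lemma makes this precise. Let $\sigma(N)$ be the largest number of positive divisors of an integer between $1$ and $4N^4$. The classical divisor bound~\cite[Theorem 315]{HW} gives $\sigma(N)=N^{o(1)}$.

\begin{lemma}\label{coplanarLemma}
Let $w=(w_1,w_2,w_3)\in\Z^3$ with $w_3\ne0$, let $a\in\Z^2$ and $h\in\Z$, and let $Q\subseteq\Z^2$ be a translate of $[m]^2$. Suppose that $h$ and all coordinates of $w$, of $a$, and of the points of $Q$ have absolute value at most $N$. Then at most $3m\sigma(N)$ pairs $(x,y)\in Q\times\Z$ satisfy both of the following.
\begin{enumerate}[(i)]
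\item The vectors $w$, $(x,h)$, and $(a,y)$ of $\Z^3$ are linearly dependent.
\item Each of the pairs $(w_1,w_2),\,x$ and $(w_1,w_2),\,a$ is linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii) we may assume that $(w_1,w_2)\ne0$, and by symmetry that $w_1\ne0$. Write $x=(x_1,x_2)$ and $a=(a_1,a_2)$. The determinant of the three vectors in (i) is zero. After multiplication by $w_1$, this equation becomes
\begin{equation}\label{detEq}
(w_1x_2-w_2x_1)(w_1y-w_3a_1)=(w_1h-w_3x_1)(w_1a_2-w_2a_1).
\end{equation}
The first and last of the four factors are nonzero by (ii). In particular $x$ determines $y$, and it is enough to count the points $x$.

Since $w_3\ne0$, the factor $w_1h-w_3x_1$ vanishes for at most one value of $x_1$, and this value accounts for at most $m$ points $x$. For any other fixed $x_1$, the right side of~\eqref{detEq} is a fixed nonzero integer of absolute value at most $4N^4$. The integer $w_1x_2-w_2x_1$ is one of its at most $2\sigma(N)$ divisors, and it determines $x_2$. Altogether there are at most $m+2m\sigma(N)$ points $x$.
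\end{proof}

\section{Probabilistic upward drawings}\label{drawSec}

In this section $G$ is a $D$-degenerate dag with vertex set $[n]$, numbered so that every arc goes from a smaller to a larger number. For $d\in[n]$ and a nonempty set $U\subseteq[n]$ we write $\dist(d,U)=\min_{u\in U}|d-u|$. Note that this distance refers to the numbering and not to paths in $G$.

We use three standard facts: any $s$ vertices of $G$ span at most $Ds$ edges, $G$ has a proper $(D+1)$-coloring, and $G$ has a \emph{degeneracy ordering}, in which each vertex is preceded by at most $D$ of its neighbors. The degeneracy ordering need not agree with the numbering. We may always assume that $n$ is large, since for bounded $n$ we can place vertex $i$ at the point $(i^3,i^2,i)$ of the moment curve.\\

We begin with the heights. They are a sum of piecewise linear random functions on geometrically growing scales, as in L\'evy's construction of Brownian motion.

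\begin{lemma}\label{heightLemma}
Let $r\ge1$ and $n\ge2$ be integers, and let $b=\lceil n^{1/r}\rceil$. There is a random function $z\colon[n]\to[(2r+1)n]$ with the following properties.
\begin{enumerate}[(i)]
\item We always have $1\le z(i+1)-z(i)\le2r+1$ for $0\le i\le n-2$.
\item For every nonempty $U\subseteq[n]$, every $d\in[n]\setminus U$, and every integer $y$,
\[
\Prob\bigl(z(d)=y\bigm| z|_U\bigr)\le\frac{4b}{\dist(d,U)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ consist of those powers $b,b^2,b^3,\ldots$ that are at most $n$, so that $|S|\le r$. For each $\ell\in S$ choose the values $f_\ell(0),f_\ell(\ell),f_\ell(2\ell),\ldots$ uniformly from $[\ell]$, all choices being independent. Extend $f_\ell$ linearly between consecutive multiples of $\ell$, and define
\[
z(i)=(r+1)i+\sum_{\ell\in S}\lfloor f_\ell(i)\rfloor.
\]
Then $0\le z(i)\le(2r+1)(n-1)$. The slopes of $f_\ell$ are less than $1$ in absolute value, so $\lfloor f_\ell(i)\rfloor$ and $\lfloor f_\ell(i+1)\rfloor$ differ by at most $1$. This gives (i).

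For (ii), put $\rho=\dist(d,U)$. There is nothing to prove if $\rho<2b$. Otherwise there is an $\ell\in S$ with $2\ell\le\rho<2b\ell$. Let $x$ be a multiple of $\ell$ nearest to $d$. Every element of $U$ is at distance at least $3\ell/2$ from $x$, so the choice of $f_\ell(x)$ has no effect on $z|_U$. Condition on all the other random choices, which determine $z|_U$. Now $f_\ell(d)$ is an affine function of $f_\ell(x)$ with slope at least $1/2$. Hence at most two of the $\ell$ possible values of $f_\ell(x)$ give $z(d)=y$, and the conditional probability is at most $2/\ell<4b/\rho$.
\end{proof}

We say that two segments in $\mathbb{R}^3$ \emph{cross transversally} if their interiors meet and their projections to the first two coordinates are non-parallel segments of positive length. The projections then meet in a single point, which is interior to both. It follows that the four ends have distinct columns and that no three of these columns are collinear. The following lemma lists what we need to check in order to obtain a drawing.

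\begin{lemma}\label{criterion}
Let $z\colon[n]\to\Z$ be strictly increasing, let $p\colon[n]\to B$, and place each vertex $v$ at $(p(v),z(v))$. This is an upward drawing of $G$ provided that
\begin{enumerate}[(a)]
\item $p(u)$ and $p(v)$ form an ordinary pair for every edge $uv$;
\item there are no two edges $uv$, $u'v'$ with $p(u)=p(u')$, $p(v)=p(v')$, $u<u'$, and $v>v'$;
\item no two edges cross transversally.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $z$ is strictly increasing, the points are distinct and the arcs point upward. The column of a vertex in the interior of an edge $uv$ would be a third point of $B$ on the line $p(u)p(v)$, contrary to (a).

Suppose that the interiors of two distinct edges meet. By (a) their projections have positive length, and so by (c) they lie on one line. By (a) again, we can name the edges $uv$ and $u'v'$ so that $p(u)=p(u')$ and $p(v)=p(v')$. Comparing heights at the common point gives
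\[
(1-\alpha)\bigl(z(u)-z(u')\bigr)+\alpha\bigl(z(v)-z(v')\bigr)=0
\]
for some $0<\alpha<1$. The two differences are not both zero, so they have opposite signs. This contradicts (b).
\end{proof}

We now describe the random embedding of the blow-up. Fix $0<\varepsilon\le1$ and put
\[
r=\lceil4/\varepsilon\rceil,\qquad K=\lceil6/\varepsilon\rceil,\qquad T=\lceil16(D+1)\log n\rceil.
\]
Let $m$ be an integer with $n^\varepsilon\le m\le n$, and take the squares $B_i$ from Lemma~\ref{boxLemma} and the heights $z$ from Lemma~\ref{heightLemma}. Let $\chi\colon[n]\to[2D+2]$ be a proper coloring of $G$. Let $\mathcal{A}$ be a partition of $[n]$ such that $\chi$ is constant on each part, and let $A_v$ be the part containing $v$. For each $A\in\mathcal{A}$ and $j\in[T]$ choose a column $P(A,j)$ uniformly from $B_{\chi(A)}$. These columns are independent of each other and of $z$. The \emph{candidates} for a vertex $v$ are the points
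\[
v^j=\bigl(P(A_v,j),\,z(v)\bigr),\qquad j\in[T].
\]
All candidates lie in $[Lm]^2\times[(2r+1)n]$.

Let $u$ and $v$ be adjacent, and let $i\in[T]$. An index $j\in[T]$ is \emph{blocked for $(u,i,v)$} if the segment $u^iv^j$ crosses $c^kd^l$ transversally for some edge $cd$ of $G$ disjoint from $\{u,v\}$ and some $k,l\in[T]$.

\begin{prop}\label{blockProp}
With probability $1-o(1)$, for every ordered pair $u,v$ of adjacent vertices and every $i\in[T]$, fewer than $3K$ indices are blocked for $(u,i,v)$.
\end{prop}

\begin{proof}
Fix $(u,i,v)$. A \emph{witness} consists of an edge $cd$ disjoint from $\{u,v\}$, an index $j$ for $v$, and indices $k,l$ for $c,d$. It \emph{occurs} if $u^iv^j$ crosses $c^kd^l$ transversally. A \emph{fan} is a sequence of witnesses in which the index $j$ of each witness is different from all three indices of every earlier witness. A fan occurs if all of its witnesses do. If at least $3K$ indices are blocked, then we can choose witnesses one at a time to obtain a fan of length $K$ that occurs.

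Let $W_s$ be the expected number of fans of length $s$ that occur, with $W_0=1$. We will show that
\begin{equation}\label{recursion}
W_s\le n^{-\varepsilon/3}\,W_{s-1}\qquad\text{for }1\le s\le K.
\end{equation}
This gives $W_K\le n^{-2}$, and the proposition follows by summing over the at most $2DnT$ triples $(u,i,v)$.

Fix a fan $F$ of length $s-1$. Let $U$ consist of $u$, $v$, and the ends of the edges in $F$, so that $|U|\le2K$. Consider a witness that extends $F$ to a fan of length $s$, with edge $cd$ and indices $j,k,l$. Name the ends of the edge so that $\dist(c,U)\le\dist(d,U)$, and put $\rho=\rho(cd)=\dist(d,U)$.

The ends of a transversal crossing have distinct columns. We may therefore assume that $P(A_v,j)$ is not one of the random variables that give the columns of $u^i$, $c^k$, and $d^l$, as otherwise the witness never occurs. By the definition of a fan, $P(A_v,j)$ then plays no role in $F$. Condition on $z|_U$ and on all column variables other than $P(A_v,j)$. This decides whether $F$ occurs. The column of $v^j$ is still uniform in its square and independent of $z$.

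We now bound the conditional probability that the new witness occurs. Put $b=\lceil n^{1/r}\rceil$ and $N=\max\{Lm,(2r+1)n\}$, and write $\sigma=\sigma(N)=n^{o(1)}$.\\

\emph{Case (i):} $\dist(c,U)\le|c-d|$. Condition also on $z(c)$, and set
\[
w=u^i-c^k,\qquad(x,h)=v^j-c^k,\qquad(a,y)=d^l-c^k.
\]
Here $w$, $h$, and $a$ are fixed, and $w_3\ne0$ since $u\ne c$. The point $x$ is uniform in a translate of $[m]^2$ and independent of $y$. If the witness occurs, then the four ends are coplanar and no three of their columns are collinear. So $(x,y)$ is one of the at most $3m\sigma$ pairs of Lemma~\ref{coplanarLemma}, and the probability is at most $3\sigma/m$.

If $\rho\ge1$ we can say more. We have $\rho\le|c-d|+\dist(c,U)\le2|c-d|$, and therefore $\dist(d,U\cup\{c\})\ge\rho/2$. By Lemma~\ref{heightLemma}(ii), each value of $y$ has probability at most $8b/\rho$. The witness then occurs with probability at most $24\sigma b/(m\rho)$.\\

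\emph{Case (ii):} $\dist(c,U)>|c-d|$. Now $\rho\ge1$ and $\dist(c,U\cup\{d\})=|c-d|$. We apply Lemma~\ref{heightLemma}(ii) first to $d$ and then to $c$. It shows that each value of the pair $(z(c),z(d))$ has probability at most
\[
\frac{4b}{\rho}\cdot\frac{4b}{|c-d|}.
\]
By Lemma~\ref{heightLemma}(i), the difference $z(d)-z(c)$ has at most $(2r+1)|c-d|$ possible values, all nonzero. We count the outcomes with a given value $\delta$ of this difference for which the witness occurs. Set
\[
w=d^l-c^k,\qquad(x,h)=v^j-u^i,\qquad(a,y)=c^k-u^i.
\]
Again $w$, $h$, and $a$ are fixed, and $w_3=\delta\ne0$. A transversal crossing implies both conditions of Lemma~\ref{coplanarLemma}: the four ends are coplanar, the two projections are not parallel, and the columns of $u^i,c^k,d^l$ are not collinear. So there are at most $3m\sigma$ possible pairs $(x,y)$. Together with $\delta$, such a pair determines the column of $v^j$ and both $z(c)$ and $z(d)$. The witness therefore occurs with probability at most
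\[
(2r+1)|c-d|\cdot3m\sigma\cdot\frac1{m^2}\cdot\frac{16b^2}{\rho\,|c-d|}=\frac{48(2r+1)\sigma b^2}{m\rho}.
\]

In both cases the probability is $O\bigl(\sigma b^2/(m(1+\rho))\bigr)$. It remains to sum this bound over all witnesses that extend $F$. For $R\ge1$, the edges with $1+\rho(cd)\le R$ lie inside a set of at most $2R|U|$ vertices, so there are at most $4DKR$ of them. Splitting the values of $1+\rho$ into dyadic ranges gives
\[
\sum_{cd}\frac1{1+\rho(cd)}=O(\log n).
\]
There are at most $T^3$ choices for the indices. Summing also over $F$, we obtain
\[
W_s\le O\!\left(\frac{T^3\sigma b^2\log n}{m}\right)W_{s-1}\le n^{2/r-\varepsilon+o(1)}\,W_{s-1}.
\]
Since $2/r\le\varepsilon/2$, this proves~\eqref{recursion} for large $n$.
\end{proof}

Proposition~\ref{blockProp} takes care of condition (c) in Lemma~\ref{criterion}. In our first application, condition (b) comes with the input. An \emph{upward $t$-track layout} of a dag is a topological order $<$ together with a partition of the vertices into $t$ nonempty independent sets, called \emph{tracks}, subject to the following rule. There are no two edges $uv$ and $u'v'$ such that $u,u'$ share a track, $v,v'$ share a track, $u<u'$, and $v>v'$. This is equivalent to the definition used in~\cite{DW06}.

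\begin{theorem}\label{trackThm}
Fix a positive integer $D$ and $\varepsilon>0$. Every $D$-degenerate dag on $n$ vertices with an upward $t$-track layout has an upward drawing of volume $O(tn\log n+n^{1+\varepsilon})$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\le1$. Number the vertices in the order of the layout. Let $\chi$ be a proper $(D+1)$-coloring, and let $\mathcal{A}$ consist of the nonempty intersections of a track with a color class. We use the random embedding above, with $\varepsilon/2$ in place of $\varepsilon$ and with
\[
m=\Bigl\lceil\max\bigl\{n^{\varepsilon/2},\ 2\sqrt{(D+1)tT}\bigr\}\Bigr\rceil.
\]
As $t\le n$, we have $m\le n$. The candidates lie in a box of volume $O(m^2n)$, which is within the claimed bound.

Let $A\in\mathcal{A}$, and let $S$ be a set of at most $D$ points of $B\setminus B_{\chi(A)}$. Call an index $j$ \emph{suitable for $(A,S)$} if $P(A,j)$ forms an ordinary pair with every point of $S$ and is different from all columns $P(A',j')$ with $A'\ne A$. Given the columns of the other parts, the $T$ indices are suitable independently. By Lemma~\ref{boxLemma}, each one fails with probability at most
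\[
D\cdot\frac1{8D}+\frac{(D+1)tT}{m^2}<\frac12.
\]
By Hoeffding's inequality, the probability that fewer than $T/4$ indices are suitable is at most $e^{-T/8}\le n^{-2D-2}$. There are $O(n^{2D+1})$ pairs $(A,S)$. We can thus fix an outcome in which every pair has at least $T/4$ suitable indices and the conclusion of Proposition~\ref{blockProp} holds.

Place the vertices one at a time along a degeneracy ordering. When we reach $v$, let $S$ be the set of columns of its placed neighbors. Since $T/4>3KD$, there is an index $j$ that is suitable for $(A_v,S)$ and is not blocked for any $(u,i,v)$ such that $u$ is a neighbor of $v$ already placed at $u^i$. Place $v$ at $v^j$.

Condition (a) of Lemma~\ref{criterion} holds by suitability. Suitability also implies that vertices in the same column belong to the same track, which gives (b). Edges that cross transversally are disjoint, so (c) holds because no blocked index was used.
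\end{proof}

A proper coloring in which no two disjoint edges receive the same pair of colors, called a \emph{strong star coloring} in~\cite{DW04}, is an upward track layout for every topological order. Graphs of bounded degeneracy have such colorings with $O(\sqrt n)$ colors~\cite{DW06}, so Theorem~\ref{trackThm} already gives volume $O(n^{3/2}\log n)$. The logarithm appears because every track reserves at least $T$ columns. To remove it, we give each vertex its own candidates and build the coloring during the greedy selection, with the columns as colors. Rules (A2) and (A3) below adapt the argument for harmonious colorings of Edwards and McDiarmid~\cite{EM}. As in~\cite{DW04,DW06}, each vertex of large degree receives a color of its own.

Call a vertex \emph{heavy} if its degree in $G$ is more than $\sqrt n$, and \emph{light} otherwise. At any stage of the algorithm, $p(u)$ denotes the column of a placed vertex $u$, an edge is \emph{drawn} if both of its ends are placed, and the \emph{load} of a column is the sum of the degrees in $G$ of the vertices placed in it.

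\begin{alg}\label{mainAlg}\leavevmode
\begin{enumerate}[1:]
\item \textbf{Input:} a $D$-degenerate dag $G$ on $[n]$, numbered in topological order.
\item Put $\varepsilon=1/4$ and $m=\lceil4\sqrt D\,n^{1/4}\rceil$. Take a proper coloring $\chi$ that uses the colors $0,\ldots,D$ on light vertices and $D+1,\ldots,2D+1$ on heavy vertices.
\item Generate the heights and the candidates, with $\mathcal{A}$ the partition into singletons.
\item Process the vertices $v$ along a degeneracy ordering. Call a column $q\in B_{\chi(v)}$ \emph{available} if
\begin{itemize}
\item[(A1)] $p(u)$ and $q$ form an ordinary pair for every placed neighbor $u$ of $v$;
\item[(A2)] the load of $q$ is at most $\sqrt n$;
\item[(A3)] for every placed light neighbor $u$ of $v$, no drawn edge joins the columns $p(u)$ and $q$.
\end{itemize}
Place $v$ at the first candidate $v^j$ whose column is available and for which no newly drawn edge crosses a previously drawn edge transversally. If there is no such candidate, stop and report failure.
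\item \textbf{Output:} the positions of the vertices.
\end{enumerate}
\end{alg}

With $\varepsilon=1/4$ we have $r=16$, so the output lies in $[Lm]^2\times[33n]$, where $Lm=O(n^{1/4})$.

\begin{proof}[Proof of Theorem~\ref{mainThm}]
We first show that any output of Algorithm~\ref{mainAlg} is an upward drawing, by checking the conditions of Lemma~\ref{criterion}. Condition (a) follows from (A1). Two edges that cross transversally are disjoint, so they are drawn in different iterations of Step~4, and the later iteration excludes the crossing. This gives (c).

Two edges that violate (b) are disjoint and join the same two columns. Let $uv$ be the one that is drawn later, where $v$ is placed after $u$. Then the column $p(u)$ also contains an end of the other edge. Heavy and light vertices use different squares, and by (A2) no column receives two heavy vertices. Hence $u$ is light. But then the choice of the column of $v$ violates (A3). So (b) holds.\\

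It remains to show that the algorithm succeeds with positive probability. Suppose it has reached a vertex $v$. We count the columns of $B_{\chi(v)}$ that are not available. By Lemma~\ref{boxLemma}, rule (A1) excludes at most $m^2/8$ columns. The degrees of $G$ sum to at most $2Dn$, so (A2) excludes at most $2D\sqrt n$ columns. A column that contains a light vertex contains only light vertices, and by (A2) its load never exceeds $2\sqrt n$. At most $2\sqrt n$ drawn edges end in such a column, so (A3) excludes at most $2D\sqrt n$ columns. In total, the number of unavailable columns is at most
\[
\frac{m^2}8+4D\sqrt n\le\frac{m^2}8+\frac{m^2}4<\frac{m^2}2.
\]

The course of the algorithm before it reaches $v$ is determined by $z$ and the columns of the candidates for the earlier vertices. The $T$ columns $P(\{v\},j)$ are independent of these data and of each other. By Hoeffding's inequality, the probability that the algorithm reaches $v$ and fewer than $T/4$ indices $j$ give an available column is at most $e^{-T/8}\le n^{-4}$. With probability $1-o(1)$, this happens for no vertex $v$, and the conclusion of Proposition~\ref{blockProp} holds as well.

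Consider such an outcome, and suppose that a candidate $v^j$ with an available column is rejected. Then for some neighbor $u$ placed at $u^i$, the segment $u^iv^j$ crosses a previously drawn edge transversally. That edge does not contain $v$, which is not yet placed. It does not contain $u$ either, because the four ends of the crossing have distinct columns. Thus $j$ is blocked for $(u,i,v)$. There are fewer than $3KD$ such indices $j$, and $3KD<T/4$ for large $n$. Therefore every iteration of Step~4 succeeds, and Algorithm~\ref{mainAlg} outputs an upward drawing with probability $1-o(1)$.
\end{proof}

\section{Open problems}\label{openSec}

\begin{enumerate}[1.]\setlength{\itemsep}{5pt}
\item What is the correct dependence on $D$ in Theorem~\ref{mainThm}? We have not tried to optimize it. Bounded degeneracy cannot be replaced by a linear bound on the number of arcs. Indeed, take a directed path on $n$ vertices and add all forward arcs among $\lfloor\sqrt n\rfloor$ of them. As observed in~\cite{CELR}, a plane contains at most four vertices of a complete subgraph. Both horizontal sides of the box must then have length $\Omega(\sqrt n)$, and the volume is $\Omega(n^2)$.

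\item Can the bound in Theorem~\ref{trackThm} be improved to $O(tn)$? For undirected graphs of bounded chromatic number, the corresponding statement is a theorem of Dujmovi\'c and Wood~\cite{DW04}. A positive answer would determine, up to a constant factor, the minimum upward volume of every dag of bounded degeneracy that has a Hamiltonian path.

\item The lower bound $\Omega(n^{3/2})$ relies on a directed path of linear length. What is the worst-case upward volume of an $n$-vertex dag of bounded degeneracy whose longest directed path has $h$ vertices? The nested arcs give the lower bound $\Omega(n+h^{3/2})$, and we do not know whether this is the truth for planar dags.
\end{enumerate}

\end{document}
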